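\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mer}{\mathscr{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\card}{card}

\title{Patching over Robba Rings and Split Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 12E30, 12F12, 14G22}

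\begin{document}

\begin{abstract}
We prove the D\`ebes--Deschamps conjecture for the fraction field of the Robba ring with coefficients in a normal integral affinoid algebra, in every dimension and every characteristic: this field is Hilbertian, and all finite split embedding problems over it are solvable. More precisely, its absolute Galois group is semi-free, and it is free when the coefficients lie in an algebraically closed field. We also show that these fields are not large, so that Pop's theorem does not apply to them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textit{Split embedding problems} are the subject of a conjecture of D\`ebes and Deschamps \cite{DD}, which predicts that over a Hilbertian field all the finite ones can be solved. The conjecture contains both the inverse Galois problem and Shafarevich's conjecture on $\mathbb{Q}^{\mathrm{ab}}$. Most of what is known about it for arbitrary finite groups comes from patching, a method which goes back to Harbater \cite{Har}.

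The main positive result is due to Pop \cite{Pop96} (see also \cite{HJ} and \cite{Jar}). The conjecture holds for Hilbertian fields which are \textit{large}, and for function fields in one variable over large fields. Harbater and Stevenson \cite{HS} treated the fields $k((x,y))$, which Pop later showed to be large, along with the fraction fields of all domains that are Henselian along a non-zero ideal \cite{Pop10}. This applies in particular to fields of meromorphic functions on affinoid spaces. It says nothing about rings of functions with unrestricted growth on an open domain. For one such ring, that of integral power series converging on the complex unit disc, Fehm and Paran \cite{FP} solved the split embedding problems that come from $\mathbb{Q}$, among others.

\subsection*{Overview and main results}
We study the rings of unrestricted growth which occur in the theory of $p$-adic differential equations and of families of $(\varphi,\Gamma)$-modules, namely the (relative) Robba rings. We have two aims:
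\begin{enumerate}
\item to prove the D\`ebes--Deschamps conjecture for their fraction fields, in a strong form;
\item to decide whether these fields are large.
\end{enumerate}

The following notions appear in the statements.

\begin{defn*}
Let $F$ be a field. A \emph{finite split embedding problem} over $F$ consists of a finite Galois extension $L/F$, with group $\Gamma$, and an action of $\Gamma$ on a finite group $G$. A \emph{solution} is a Galois extension $N/F$ containing $L$, together with an isomorphism $\Gal(N/F)\cong G\rtimes\Gamma$ over $\Gamma$.

An absolute Galois group $\Gal(F)$ of infinite rank $\mathfrak m$ is \emph{semi-free} (\cite{BHH}) if every such problem with $G\neq 1$ has $\mathfrak m$ solutions which are linearly disjoint over $L$.

The field $F$ is \emph{large} if every smooth $F$-curve with a rational point has infinitely many.
\end{defn*}

Let $k$ be a complete non-trivially valued ultrametric field, and $B$ a strictly $k$-affinoid algebra which is a normal domain. The \emph{Robba ring} $\mathcal R_B$ consists of the series $\sum_{n\in\mathbb Z}b_nT^n$, $b_n\in B$, which converge on an annulus $r<|T|<1$ for some $r<1$.

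\begin{thm*}[Theorems \ref{hilb} and \ref{semifree}]
The field $\Frac \mathcal R_B$ is Hilbertian, and every finite split embedding problem over it has a solution. Its absolute Galois group is semi-free of rank $\card k$.
\end{thm*}

For the usual Robba ring over an algebraically closed field, this determines the Galois group.

\begin{cor*}[Corollary \ref{free}]
If $k$ is algebraically closed, then the absolute Galois group of $\Frac\mathcal R_k$ is a free profinite group of rank $\card k$.
\end{cor*}

The next result shows that the theorem above is not a case of Pop's theorem on large Hilbertian fields.

\begin{thm*}[Theorem \ref{notlarge}]
The field $\Frac\mathcal R_B$ is not large.
\end{thm*}

We prove the same three statements for the field of meromorphic functions on the relative open unit disc, and on each relative annulus $r<|T|<1$.

These results settle the conjecture for this class of fields only. We do not obtain it for $\mathbb Q$, for rational function fields over $\Frac\mathcal R_B$, or for meromorphic functions on open polydiscs of dimension at least two.

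Let us describe the proof of the first theorem. A solution is given by a torsor, under the group $G$ twisted by $L/F$, which remains connected over $L$. On a curve, one classically builds it from cyclic covers of small discs over which $L$ splits. When $\dim B>0$, a neighborhood of a fiber $T=x$ will in general meet the branch locus of $L$, so such split patches are not available.

Instead, we use that the field $K$ of meromorphic functions on a relative circle $|T|=\rho$ is large. This provides a torsor over $K(w)$ which is trivial near $w=\infty$. For $w$ we substitute a polynomial in $T$ which vanishes at $x$ and has very large coefficients. The resulting torsor is trivial outside a thin tube around the fiber $T=x$, so it can be patched with the trivial one. Inside the tube, the substituted function sweeps out a very large disc, and this forces connectedness. We do this simultaneously along a sequence of fibers tending to the boundary.

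The device of feeding a rapidly varying function into a one-parameter family, and then gluing to a fixed object, is borrowed from Oka theory (see Kusakabe \cite{Kus}). The proof of the last theorem adapts the argument for Berkovich's non-Archimedean Picard theorem \cite[4.5]{Ber90} to a non-constant curve. It is explicit.

\vspace{0.1cm}
\noindent{\em Example.} Let $p\neq 7$ be a prime, and let $n_1<n_2<\cdots$ be the primes different from $p$. Set $h=\sum_{j\geqslant 0}p^{-j}T^{n_1+\cdots+n_j}$. Then every solution of $y^7=1+hx^7$ in $\Frac\mathcal R_{\mathbb Q_p}$ has $x=0$.

\subsection*{Organization of the manuscript}
Section \ref{s1} contains the patching statement. In Section \ref{s2} we show that irreducibility survives small perturbations on a large disc, and deduce Hilbertianity. In Section \ref{s3} we construct the patches around fibers and assemble them. The results on absolute Galois groups are proved in Section \ref{s4}, and the failure of largeness in Section \ref{s5}, which is independent of the rest. The appendix proves the form of Pop's theorem that we use.

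\section*{Preliminaries}

We work with Berkovich spaces \cite{Ber90}. Throughout, $k$ and $B$ are as in the introduction, $k^\circ$ is the valuation ring of $k$, and $\pi\in k$ satisfies $0<|\pi|<1$. We denote by $C$ the completion of an algebraic closure of $k$.

\emph{The spaces.} Let $S$ be the affinoid space of $B$. For a real number $r<1$, set $A_r=\{r<|T|<1\}\subseteq\mathbb A^{1,\mathrm{an}}_k$ and $X_r=S\times_k A_r$. For $r<0$, the space $A_r$ is the open unit disc $\mathbb D$. The space $X_r$ is normal, connected and quasi-Stein. By Kiehl's Theorem A \cite{Kie}, every coherent sheaf on a quasi-Stein space is generated by its global sections.

\emph{The fields.} Let $\Mer$ be the sheaf of meromorphic functions. On a good normal space its stalks are the fraction fields of the local rings (see \cite[Appendix I]{Meh}). On a connected normal space, a non-zero meromorphic function has non-zero germs everywhere, and a meromorphic function which is integral over $\Oc$ is analytic. Set
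$$E_r=\Mer(X_r),\qquad E=\varinjlim_{r\to 1}E_r.$$
Theorem A, applied to the ideal of denominators of a meromorphic function, gives $E_r=\Frac\Oc(X_r)$. Hence $E=\Frac\mathcal R_B$.

Expansion in powers of $\pi$ gives a bijection between $k^\circ$ and $(k^\circ/\pi)^{\mathbb N}$, so $(\card k)^{\aleph_0}=\card k$. It follows that $E_r$ and $E$ have cardinality $\card k$.

\emph{Circles.} For $\rho\in |C^\times|$ with $r<\rho<1$, let $B_\rho$ be the algebra of the affinoid domain $S\times\{|T|=\rho\}$ of $X_r$. It is a normal domain containing $\Oc(X_r)$. Its subring $B_\rho^\circ$ of power-bounded elements is $\pi$-adically complete. The fraction field of a domain which is Henselian along a non-zero ideal is large (\cite[Theorem 1.1]{Pop10}), so $K_\rho:=\Frac B_\rho=\Frac B_\rho^\circ$ is large.

\emph{Test points.} A \emph{test point} of radius $\rho$ is a pair $z=(\sigma,x)$, where $\sigma\colon B\to C$ is a $k$-algebra morphism with image finite over $k$, and $x\in C$ is separable algebraic over $k$ with $|x|=\rho$. For every non-zero $f\in B_\rho$, there is a test point with $f(z)\neq0$. Indeed, choose $\sigma$ which does not kill some coefficient of $f$. Then $f(\sigma,T)$ has finitely many zeros on the circle, and the circle has infinitely many separable points.

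\emph{Specialization.} We use the Bertini--Noether theorem (\cite[9.4]{FJ}) in the following form. If a polynomial with coefficients in a domain $A$ is absolutely irreducible over $\Frac A$, then there is $0\neq\beta\in A$ such that it stays absolutely irreducible under every morphism from $A[\beta^{-1}]$ to a field.

\section{Patching}\label{s1}

\begin{defn}
Let $\Omega$ be an open subset of $X_r$. A sheaf of $\Mer$-algebras on $\Omega$ is \emph{\'etale of degree $n$} if it is locally isomorphic to $\Mer[V]/(P)$, with $P$ monic of degree $n$ and of discriminant invertible in $\Mer$.
\end{defn}

As $E_r$ is infinite, every \'etale $E_r$-algebra $M$ is generated by one element, so $M\otimes_{E_r}\Mer$ is such a sheaf. There are no others on $X_r$.

\begin{lm}\label{equiv}
Let $\mathcal N$ be an \'etale sheaf of $\Mer$-algebras of degree $n$ on $X_r$. Then $M:=\mathcal N(X_r)$ is an \'etale $E_r$-algebra of degree $n$, and $M\otimes_{E_r}\Mer\to\mathcal N$ is an isomorphism.
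\end{lm}

\begin{proof}
Let $\mathcal N^0$ be the integral closure of $\Oc$ in $\mathcal N$. In a local presentation of $\mathcal N$, we may rescale $V$ so that $P$ has analytic coefficients. Then $\mathcal N^0$ is the direct image of the structure sheaf of the normalization of the finite cover $\{P=0\}$. Normalization of analytic spaces is a finite morphism (\cite[Section 5]{Duc}). Hence $\mathcal N^0$ is coherent, and it spans $\mathcal N$ over $\Mer$.

By Theorem A, there are $n$ global sections of $\mathcal N^0$ which form a basis of $\mathcal N$ at one point. The set of points where they form a basis is open and closed, as one sees from their determinant in a local basis. Since $X_r$ is connected, they define an isomorphism $\Mer^n\cong\mathcal N$. Thus $M$ has dimension $n$ and $M\otimes\Mer\cong\mathcal N$. It is \'etale because it becomes so over a stalk of $\Mer$.
\end{proof}

Let $\Gc$ be a finite \'etale group scheme over $E_r$. We identify a $\Gc$-torsor with its algebra of functions. By a \emph{meromorphic $\Gc$-torsor} on $\Omega$ we mean an \'etale sheaf of $\Mer$-algebras with a coaction of $\Oc(\Gc)$ which makes each stalk a torsor. It is trivial as soon as it has an $\Mer$-algebra morphism to $\Mer$.

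\begin{prop}\label{patch}
Let $(\Omega_i)_i$ be a locally finite family of pairwise disjoint open subsets of $X_r$, and let $Z_i\subseteq\Omega_i$ be compact. Let $\mathcal N_i$ be a meromorphic $\Gc$-torsor on $\Omega_i$ which is trivial on $\Omega_i\setminus Z_i$. Then there is a $\Gc$-torsor $M$ over $E_r$ such that $M\otimes\Mer$ is isomorphic to $\mathcal N_i$ on each $\Omega_i$, and is trivial on $X_r\setminus\bigcup_iZ_i$.
\end{prop}

\begin{proof}
The set $X_r\setminus\bigcup_i Z_i$ is open. Together with the $\Omega_i$, it forms a cover of $X_r$ without triple intersections. We may therefore glue the trivial torsor on it to the $\mathcal N_i$, using any trivializations over the sets $\Omega_i\setminus Z_i$. Let $M$ be the algebra of global sections of the resulting sheaf. It inherits the coaction. By Lemma \ref{equiv} it has the required restrictions, and it becomes a torsor over a stalk of $\Mer$, so it is a torsor.
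\end{proof}

\section{Irreducibility on large discs}\label{s2}

\begin{nota}
For $R\in|C^\times|$ with $R\geqslant1$, let $\Tc_R$ be the algebra of analytic functions on the closed disc $|U|\leqslant R$ over $C$. For $0<t\leqslant R$, we give $\Tc_R[V]$ the multiplicative norm $\|\sum c_{ij}U^iV^j\|_t=\max|c_{ij}|t^i$. A monic polynomial in $V$ is \emph{indecomposable} if it is not a product of two monic polynomials of positive degree.
\end{nota}

\begin{lm}\label{rigid}
Let $P\in C[U,V]$ be irreducible, and monic of degree $n$ in $V$. There exists $\varepsilon>0$ such that, for all large enough $R$, every monic $P'\in\Tc_R[V]$ of degree $n$ with $\|P'-P\|_R\leqslant\varepsilon$ is indecomposable.
\end{lm}

\begin{proof}
Set $c=\|P\|_1\geqslant1$ and $N=\deg_UP$. Consider pairs $Q_1,Q_2\in C[U,V]$ of degree at most $N$ in $U$, which are monic in $V$ of degrees $d$ and $n-d$, where $0<d<n$. The coefficients of $P-Q_1Q_2$ are polynomials in those of $Q_1$ and $Q_2$, and they have no common zero. By the Nullstellensatz they generate the unit ideal. Hence there is $\gamma\in(0,1]$ such that
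\begin{equation}\label{gap}
\|P-Q_1Q_2\|_1\geqslant\gamma
\end{equation}
for every $d$ and every such pair with $\|Q_1\|_1,\|Q_2\|_1\leqslant c$.

Take $\varepsilon<\gamma$ and $R>c^2/\gamma$. Suppose $P'=P_1P_2$, with $P_1,P_2$ monic of positive degree. Monic polynomials have norm at least $1$, so $\|P_j\|_t\leqslant\|P'\|_t\leqslant ct^N$ for $t\in\{1,R\}$. Let $Q_j$ be obtained from $P_j$ by removing the terms of degree greater than $N$ in $U$. The bound for $t=1$ gives $\|Q_j\|_1\leqslant c$, and the bound for $t=R$ gives $\|P_j-Q_j\|_1\leqslant c/R$. Consequently $\|P-Q_1Q_2\|_1\leqslant\max(\varepsilon,c^2/R)<\gamma$, which contradicts \eqref{gap}.
\end{proof}

\begin{thm}\label{hilb}
Every subfield $F$ of $E$ containing $\Oc(\mathbb D)$ is Hilbertian. In particular, $E$ and the $E_r$ are Hilbertian.
\end{thm}

\begin{proof}
We use the following criterion (\cite[13.1 and 13.2]{FJ}). Let $P_1,\dots,P_m\in F[U,V]$ be absolutely irreducible, monic and separable in $V$, and of degree at least two in $V$. Let $0\neq g\in F[U]$. It suffices to find, for all such data, $u\in F$ such that $g(u)\neq0$ and no $P_l(u,V)$ has a root in $F$. We will find $u\in\Oc(\mathbb D)$ for which there is no root even in $E$. After rescaling $V$ and $g$, we may assume that all the coefficients lie in $\Oc(X_r)$ for some $r>0$.

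By Bertini--Noether, there are test points $z_i=(\sigma_i,x_i)$, $i\geqslant1$, whose radii $\rho_i>r$ increase strictly to $1$, such that the $P_l(z_i;U,V)$ are irreducible over $C$ and $g(z_i;U)\neq0$. By Lemma \ref{rigid}, there are $R_i$ and $0<\eta_i<\rho_i$ with the following property:
\begin{itemize}
\item[$(*_i)$] if $\tau,v\in\Tc_{R_i}$ satisfy $\|\tau-x_i\|_{R_i}\leqslant\eta_i$ and $\|v-U\|_{R_i}\leqslant\eta_i$, then the $P_l(\sigma_i,\tau;v,V)$ are indecomposable and $g(\sigma_i,\tau;v)\neq0$.
\end{itemize}

Set $\rho_0=r$ and $u_0=0$. Let $Q_i$ be the minimal polynomial of $x_i$ over $k$. We define $u_i\in k[T]$ and $\tau_i\in\Tc_{R_i}$ inductively by
$$u_i=u_{i-1}+\lambda T^{e}Q_i(T),\qquad \tau_i=x_i+\frac{U-u_{i-1}(x_i)}{\mu},\qquad \mu:=\lambda x_i^eQ_i'(x_i),$$
where $\lambda\in k^\times$ and $e\geqslant1$ are to be chosen. We have
$$u_i(\tau_i)=u_{i-1}(\tau_i)+\bigl(U-u_{i-1}(x_i)\bigr)\cdot\Bigl(\frac{\tau_i}{x_i}\Bigr)^{e}\cdot\frac{Q_i(\tau_i)}{Q_i'(x_i)(\tau_i-x_i)}.$$
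When $|\mu|\to\infty$, we have $\tau_i\to x_i$, and the last two factors tend to $1$ in $\Tc_{R_i}$. By the ultrametric inequality, this convergence is uniform in $e$. Hence $u_i(\tau_i)\to U$.

Since $\rho_{i-1}<\rho_i$, we can make $|\lambda|\rho_i^e$ arbitrarily large while making $|\lambda|\rho_{i-1}^e$ arbitrarily small. We may thus choose $\lambda$ and $e$ such that $\|\tau_i-x_i\|_{R_i}\leqslant\eta_i$, $\|u_i(\tau_i)-U\|_{R_i}\leqslant\eta_i$, and
$$|u_i-u_{i-1}|\leqslant\min(1/i,\eta_1,\dots,\eta_{i-1})\quad\text{on the disc }|T|\leqslant\rho_{i-1}.$$

The $u_i$ then converge to some $u\in\Oc(\mathbb D)$, and $\|u(\tau_i)-U\|_{R_i}\leqslant\eta_i$ for all $i$. By $(*_1)$, $g(u)\neq0$. A root of $P_l(u,V)$ in $E$ would be integral over, hence belong to, $\Oc(X_s)$ for some $s$. Evaluating it at $(\sigma_i,\tau_i)$, with $\rho_i>s$, would contradict $(*_i)$.
\end{proof}

\section{Patching around a sequence of fibers}\label{s3}

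The patches will come from the following known form of Pop's theorem (\cite{Pop96}; see also \cite{HJ} and \cite{MB}). A proof is given in the appendix.

\begin{prop}\label{pop}
Let $K$ be a large field and $\Gc$ a finite \'etale $K$-group scheme. There is a $\Gc$-torsor over $K(w)$ which is a regular field extension of $K$ and is trivial over $K((w^{-1}))$.
\end{prop}

\begin{set}\label{setting}
Fix $r<1$, a finite Galois extension $L/E_r$, and a finite \'etale $E_r$-group scheme $\Gc$ of order $n$. Write $L=E_r[Z]/(\Phi)$, where $\Phi$ is monic with coefficients in $\Oc(X_r)$. Let $\Delta\neq0$ be the discriminant of $\Phi$. In this section, unlabelled tensor products are taken over $E_r$.
\end{set}

\begin{defn}
Let $\mathcal N$ be a meromorphic $\Gc$-torsor on an open set $\Omega$. We say that $\mathcal N$ is \emph{$L$-connected} if, for some non-empty connected open $\Omega'\subseteq\Omega$, the algebra $L\otimes\mathcal N(\Omega')$ is not a product of two non-zero $L\otimes\Mer(\Omega')$-algebras which are free as modules.
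\end{defn}

\subsection{The patch around one fiber}
For $x\in C$ and $0<t<|x|$, let $D(x,t)$ denote the image in $\mathbb A^{1,\mathrm{an}}_k$ of the open disc of center $x$ and radius $t$ over $C$. It is an open subset contained in the circle $|T|=|x|$.

\begin{prop}\label{local}
Let $\rho\in|C^\times|$ with $r<\rho<1$. There exists $0\neq\beta\in B_\rho$ with the following property. Let $z=(\sigma,x)$ be a test point of radius $\rho$ with $\beta(z)\neq0$, let $0<t<\rho$, and set $\Omega=S\times D(x,t)$. Then there is an $L$-connected meromorphic $\Gc$-torsor on $\Omega$ which is trivial outside a compact subset of $\Omega$.
\end{prop}

\begin{proof}
\textit{(a) A one-parameter family.} We apply Proposition \ref{pop} to the large field $K_\rho$. Write the resulting torsor as $K_\rho(w)[V]/(P)$, with $P\in K_\rho[w,V]$ monic and separable of degree $n$ in $V$. Then $P$ is absolutely irreducible, and it has a root
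$$\vartheta=\sum_{j\geqslant -j_0}a_jw^{-j}\in K_\rho((w^{-1})).$$

We may arrange that $P\in B_\rho[w,V]$ and that all the $a_j$ lie in $B_\rho^\circ$. This is Eisenstein's argument. Set $v=w^{-1}$. As $\vartheta$ is a simple root, for $J$ large its tail $\vartheta_1=\sum_{j\geqslant1}a_{J+j}v^j$ satisfies an equation
$$b\,\vartheta_1=v\,\Psi(v,\vartheta_1),\qquad 0\neq b\in B_\rho^\circ,\quad \Psi\in B_\rho^\circ[v,V].$$
By induction on $j$, we get $b^{2j-1}a_{J+j}\in B^\circ_\rho$. It then suffices to take $b^2w$ as the new variable $w$, and to multiply $V$ and $\vartheta$ by a suitable non-zero element of $B_\rho^\circ$.

There is a non-zero $\delta\in K_\rho[w]$ such that the torsor structure is defined on $K_\rho[w,\delta^{-1}][V]/(P)$. Let $\beta\in B_\rho$ be the product of $\Delta$ and an element given by Bertini--Noether for $P$.

\

\textit{(b) The substitution.} Let $z$, $t$ and $\Omega$ be as in the statement, and let $Q$ be the minimal polynomial of $x$ over $k$. For $\lambda\in k^\times$, set
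$$\omega=\lambda Q(T),\qquad Z_\lambda=S\times\{|\omega|\leqslant1\}.$$
If $|\lambda|$ is large, then $\delta(\omega)\neq0$ in $K_\rho$, and $Z_\lambda$ is a compact subset of $\Omega$. Elements of $K_\rho$ restrict to meromorphic functions on $\Omega$, so
$$\mathcal N:=\Mer[V]/\bigl(P(\omega,V)\bigr)$$
is a meromorphic $\Gc$-torsor on $\Omega$.

Since the $a_j$ are power-bounded, the series $\sum_ja_j\omega^{-j}$ converges to an analytic function on $\Omega\setminus Z_\lambda$. This function is a root of $P(\omega,V)$. Hence $\mathcal N$ is trivial on $\Omega\setminus Z_\lambda$.

\

\textit{(c) Connectedness.} The polynomial $P(z;U,V)\in C[U,V]$ is irreducible. Fix $\varepsilon$ and $R$ for it as in Lemma \ref{rigid}, and set
$$\tau=x+\frac{U}{\lambda Q'(x)}\in\Tc_R.$$
When $|\lambda|\to\infty$, we have $\tau\to x$ and $\omega(\tau)\to U$ in $\Tc_R$. Hence, for $|\lambda|$ large, $(\sigma,\tau)$ maps the disc $|U|\leqslant R$ into a connected component $\Omega'$ of $\Omega$, and the induced morphism $\psi\colon\Oc(\Omega')\to\Tc_R$ has the following properties:
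\begin{enumerate}
\item the image of $P(\omega,V)$ in $\Tc_R[V]$ is indecomposable;
\item $\psi(\Delta)$ is a unit, and the image of $\Phi$ has a root in $\Tc_R$.
\end{enumerate}
The first comes from Lemma \ref{rigid}. The second comes from $\Delta(z)\neq0$ and the implicit function theorem. We fix such a $\lambda$.

Set $\Lambda=L\otimes\Mer(\Omega')=\Mer(\Omega')[Z]/(\Phi)$, so that $L\otimes\mathcal N(\Omega')=\Lambda[V]/(P(\omega,V))$. Suppose this is a product of two non-zero free $\Lambda$-algebras. The characteristic polynomials of $V$ on the two factors give a factorization $P(\omega,V)=P_1P_2$ in $\Lambda[V]$, with $P_1,P_2$ monic of positive degree.

The coefficients of $P_1$ and $P_2$ are integral over $\Oc(\Omega')$. As this ring is integrally closed in the field $\Mer(\Omega')$, the trace form shows that they lie in $\Oc(\Omega')[\Delta^{-1}][Z]/(\Phi)$. By (2), $\psi$ extends to a morphism from this last ring to $\Tc_R$. The image of the factorization contradicts (1). Thus $\mathcal N$ is $L$-connected.
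\end{proof}

\subsection{Assembling the patches}

\begin{thm}\label{torsors}
In Setting \ref{setting}, there is a family $(M_a)_{a\in k^\circ}$ of $\Gc$-torsors over $E_r$ with the following property. If $r\leqslant s<1$ and $L\otimes E_s$ is a field, then
$$M_{a_1}\otimes\cdots\otimes M_{a_m}\otimes L\otimes E_s$$
is a field for all pairwise distinct $a_1,\dots,a_m\in k^\circ$.
\end{thm}

\begin{proof}
\textit{(a) The construction.} Choose $\rho_i\in|C^\times|$, with $\rho_i>r$, increasing strictly to $1$. Let $\beta_i\in B_{\rho_i}$ be given by Proposition \ref{local}, and let $(\sigma_i,x_i)$ be a test point of radius $\rho_i$ at which $\beta_i$ does not vanish. Choose $\varepsilon_i\in k^\times$, with $|\varepsilon_i|<\rho_i$, such that the disc $|T-x_i|\leqslant|\varepsilon_i|$ contains no other conjugate of $x_i$ and no zero of $\beta_i(\sigma_i,T)$.

For $a\in k^\circ$, set
$$\Omega_{i,a}=S\times D\bigl(x_i+\varepsilon_ia,\ |\varepsilon_i\pi^i|\bigr).$$
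Two of these sets with different indices $i$ are disjoint, because they lie over different circles. Moreover, $\Omega_{i,a}\cap\Omega_{i,a'}=\emptyset$ as soon as $|\pi|^i<|a-a'|$.

For fixed $a$, the family $(\Omega_{i,a})_i$ is locally finite in $X_r$. Propositions \ref{local} and \ref{patch} therefore give a $\Gc$-torsor $M_a$ over $E_r$ such that $M_a\otimes\Mer$ is $L$-connected on every $\Omega_{i,a}$, and is trivial on every open set disjoint from $\bigcup_i\Omega_{i,a}$.

\

\textit{(b) Independence.} We argue by induction on $m$, the case $m=0$ being the hypothesis. Suppose that
$$L':=M_{a_1}\otimes\cdots\otimes M_{a_{m-1}}\otimes L\otimes E_s$$
is a field and that the \'etale $L'$-algebra $M_{a_m}\otimes L'$ is not. The latter is then a product of two non-zero $L'$-algebras.

For $i$ large, $\Omega_{i,a_m}$ is contained in $X_s$, and it is disjoint from all the $\Omega_{j,a_l}$ with $l<m$. Let $\Omega'\subseteq\Omega_{i,a_m}$ be any non-empty connected open subset. Then $E_s$ embeds in $\Mer(\Omega')$, and the torsors $M_{a_l}$, $l<m$, have points over $\Mer(\Omega')$. We obtain an $E_r$-algebra morphism $L'\to\Lambda:=L\otimes\Mer(\Omega')$. By extension of scalars, $M_{a_m}\otimes\Lambda$ is a product of two non-zero free $\Lambda$-algebras. This contradicts the $L$-connectedness of $M_{a_m}\otimes\Mer$ on $\Omega_{i,a_m}$.
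\end{proof}

\section{The absolute Galois groups}\label{s4}

\subsection{Split embedding problems}

\begin{thm}\label{semifree}
Let $F$ be $E$ or one of the $E_r$. Every finite split embedding problem $(L/F,G)$ with $G\neq1$ has $\card k$ solutions which are linearly disjoint over $L$. The group $\Gal(F)$ is semi-free of rank $\card k$.
\end{thm}

\begin{proof}
Set $\Gamma=\Gal(L/F)$. Let $\Gc$ be the finite \'etale $F$-group scheme, split by $L$, for which $\Gc(L)=G$ with the given action of $\Gamma$. If $M$ is a $\Gc$-torsor over $F$, then $M\otimes_FL$ is a Galois $F$-algebra with group $G\rtimes\Gamma$, and its algebra of $G$-invariants is $L$. It is thus a solution whenever it is a field.

If $F=E_r$, then Theorem \ref{torsors} with $s=r$ says that the $M_a\otimes_FL$, $a\in k^\circ$, are fields and are linearly disjoint over $L$.

If $F=E$, then for some $r$ there is a Galois extension $L_r/E_r$ with group $\Gamma$ such that $L=L_r\otimes_{E_r}E$. The algebra $L_r\otimes_{E_r}E_s$ is a field for every $s\in[r,1)$. We apply Theorem \ref{torsors} to $L_r$ and the corresponding group scheme, and take the union over $s$. This gives the same conclusion.

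Finally, the rank of $\Gal(F)$ is at least $\card k$ by what precedes, and at most $\card F=\card k$.
\end{proof}

\subsection{Algebraically closed coefficients}

\begin{prop}\label{cd}
Suppose that $B=k$ is algebraically closed. Then $\Gal(E_r)$ and $\Gal(E)$ have cohomological dimension at most $1$.
\end{prop}

\begin{proof}
By \cite[II.2.2 and II.2.3]{Ser}, it suffices to show that, for every prime $\ell\neq\mathrm{char}\,k$, the Brauer groups of the finite separable extensions have no $\ell$-torsion. By passing to the limit, it is enough to treat $E_r$.

A finite separable extension of $E_r$ is of the form $\Mer(Y)$, where $Y$ is the normalization of $A_r$ in it. This is a connected smooth curve, finite over $A_r$, and hence quasi-Stein. Let $D$ be a central simple $\Mer(Y)$-algebra of degree $d$ whose class is killed by $\ell$.

We claim that $D$ splits over every stalk $\Mer_y$. If $y$ is a $k$-point, then $\Oc_y$ is a Henselian discrete valuation ring with residue field $k$, so $\mathrm{cd}_\ell\,\Mer_y\leqslant1$. Otherwise, $\Mer_y=\Oc_y$ has the same absolute Galois group as its completion (\cite[Theorem 2.3.3 and Proposition 2.4.1]{Ber93}). This completion is finite over a completion of $k(T)$. By Krasner's lemma its absolute Galois group is a closed subgroup of $\Gal(k(T))$, and the claim follows from Tsen's theorem.

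Choose a basis of $D$ which contains $1$ and has analytic structure constants. It spans a sheaf of orders $\mathcal D$, which is an Azumaya algebra outside a closed discrete set of $k$-points. At each point $y$ of this set, $\mathcal D_y$ is contained in a maximal order, and the latter is isomorphic to $\mathrm{M}_d(\Oc_y)$ by the claim. After enlarging $\mathcal D$ at these points, we may thus assume that it is locally isomorphic to $\mathrm{M}_d(\Oc)$ on the topological space $Y$.

The obstruction to writing $\mathcal D=\mathcal End(\mathcal V)$, with $\mathcal V$ a vector bundle, lies in the sheaf cohomology group $H^2(Y,\Oc^\times)$. This group vanishes, because $Y$ is paracompact of dimension at most one (\cite[3.2]{Ber90}). By Theorem A, $\mathcal V\otimes\Mer\cong\Mer^d$. Hence $D$ is split.
\end{proof}

\begin{cor}\label{free}
If $B=k$ is algebraically closed, then $\Gal(E_r)$ and $\Gal(E)$ are free profinite groups of rank $\card k$.
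\end{cor}

\begin{proof}
They are projective by Proposition \ref{cd} and semi-free by Theorem \ref{semifree}. A projective semi-free profinite group of infinite rank is free (\cite[Theorem 2.1]{HS}, \cite{BHH}).
\end{proof}

\section{A curve with finitely many points}\label{s5}

\begin{nota}
We choose $c_i\in k^\times$ and integers $n_i\geqslant1$, for $i\geqslant1$, as follows.
\begin{itemize}
\item If $k$ is discretely valued, all the $c_i$ are equal to a uniformizer, and $n_1<n_2<\cdots$ are the primes different from the residue characteristic.
\item Otherwise, $n_i=1$ and $1-\frac1{i+1}<|c_i|<1-\frac1{i+2}$.
\end{itemize}
In both cases the radii $r_i:=|c_i|^{1/n_i}$ increase strictly to $1$, and $\prod_i|c_i|=0$. Set
$$h=\sum_{j\geqslant0}\frac{T^{n_1+\cdots+n_j}}{c_1\cdots c_j}.$$
We write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$.
\end{nota}

The quotient of the term of index $j$ by the preceding one has absolute value $(|T|/r_j)^{n_j}$. Hence $h\in\Oc(\mathbb D)$. On a circle whose radius is not among the $r_i$, one term of $h$ dominates the others. On the circle $|T|=r_i$, two terms dominate, and their sum is a monomial times $1+T^{n_i}/c_i$.

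It follows that the zeros of $h$ in $C$ are simple and accumulate at the boundary, and that each disc $|T-a|<|a|$ contains at most one of them. Moreover, $|h|_\rho\to\infty$ when $\rho\to1$, because the coefficients of $h$ are unbounded.

\begin{lm}\label{RH}
Let $\kappa$ be an algebraically closed field, $m\geqslant6$ an integer invertible in $\kappa$, and $f\in\kappa(t)$ non-constant. Then $f^m-1$ has at least four zeros in $\mathbb P^1(\kappa)$ whose multiplicity is not divisible by $m$.
\end{lm}

\begin{proof}
In characteristic $p>0$, writing $f=f_0(t^{p^e})$ and replacing $f$ by $f_0$ does not change the number of such zeros. We may thus assume that $f$ is separable, say of degree $d$. If there are at most three such zeros, then at least $m-3$ of the $m$-th roots of unity have at most $d/m$ preimages. The Riemann--Hurwitz formula gives $2d-2\geqslant(m-3)(1-1/m)d\geqslant 5d/2$, which is absurd.
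\end{proof}

\begin{thm}\label{notlarge}
Let $m\geqslant6$ be invertible in the residue field of $k$. Every solution $(x,y)\in E^2$ of
$$y^m=1+hx^m$$
satisfies $x=0$. Consequently, no subfield of $E$ containing $h$ is large. In particular, $E$ and the $E_r$ are not large.
\end{thm}

\begin{proof}
The equation defines a smooth curve with the rational point $(0,1)$, so the first assertion implies the others.

Suppose there is a solution with $x\neq0$. Write $x$ and $y$ as quotients of elements of $\Oc(X_s)$, with $s>0$. We specialize at a rigid point of $S$ where the two denominators and the numerator of $x$ remain non-zero series. This gives a solution with $x\neq0$ in meromorphic functions on the annulus $s<|T|<1$ over a finite extension $k'/k$.

After increasing $s$, we may assume that every $r_i>s$ has order exactly $n_i$ in $\mathbb R_{>0}/|k'^\times|$. Indeed, in the discrete case this only requires that the prime $n_i$ should not divide the ramification index of $k'/k$. Let $A$ be the annulus $s<|T|<1$ over $C$, and view $y$ as a morphism $A\to\mathbb P^{1,\mathrm{an}}_C$.

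\

\textit{(a) The morphism $y$ omits the Gauss point.} Suppose $\xi\in A$ is sent to the Gauss point. Then $|y(\xi)|=1$, and the reduction $\tilde y$ of $y(\xi)$ is transcendental over the residue field $\kappa$ of $C$. Hence $\xi$ is the point of type 2 attached to a disc $|T-a|\leqslant|b|$. The residue field of its completed residue field is $\kappa(t)$, where $t$ is the reduction of $(T-a)/b$. Normalizing $h$ and $x$ by constants, we obtain
$$\tilde y^m-1=\tilde h\,\tilde x^m\quad\text{in }\kappa(t).$$
There are three cases.
\begin{itemize}
\item If $|b|<|a|$, the disc contains at most one zero of $h$, so $\tilde h$ is a polynomial of degree at most one.
\item If $a=0$ and $|b|$ is not one of the $r_i$, then $\tilde h$ is a monomial.
\item If $a=0$ and $|b|=r_i$, we may take $b^{n_i}=c_i$. Then $\tilde h$ is a monomial times $1+t^{n_i}$.
\end{itemize}
The first two cases contradict Lemma \ref{RH} for $f=\tilde y$.

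In the third case, recall that $y$ is a quotient of two Laurent series over $k'$, and that these have the same norm $|\cdot|_{r_i}$. By the choice of $s$, the exponents of all their dominant terms are congruent modulo $n_i$. Thus $\tilde y=f(t^{n_i})$ for a non-constant rational function $f$. As $t\mapsto t^{n_i}$ is \'etale away from $0$ and $\infty$, the zeros of $f^m-1$ outside $\{0,-1,\infty\}$ have multiplicities divisible by $m$. This again contradicts Lemma \ref{RH}.

\

\textit{(b) The growth of $h$.} At a zero of $h$ in $A$, the order of $g:=y^m-1=hx^m$ is congruent to $1$ modulo $m$. The order of $g$ at a pole is divisible by $m$. Therefore $g$ vanishes at all the zeros of $h$ in $A$. In particular, $y$ takes as a value some $m$-th root of unity $\zeta$.

Since $A$ is connected, it follows from (a) that $y$ maps $A$ into the open disc of center $\zeta$ and radius $1$. Hence $g$ is analytic on $A$, and $|g|<1$. As the zeros of $h$ are simple, $g/h$ is a non-zero analytic function on $A$, and $|g/h|_\rho\leqslant1/|h|_\rho$ tends to $0$ when $\rho\to1$. This is impossible: if $cT^j$ is a non-zero term of its Laurent expansion, then $|g/h|_\rho\geqslant|c|\rho^j$.
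\end{proof}

\section*{Appendix: Torsors over large fields}

We prove Proposition \ref{pop}. The argument is the classical one of Harbater, Serre, Liu and Pop (\cite{Har}, \cite{Liu}, \cite{Pop96}).

We use the following fact (see \cite{Liu} or \cite[4.2]{Jar}). Over any infinite field, every finite cyclic group is the group of a connected normal Galois cover of $\mathbb P^1$ which is totally split over $\infty$.

Over a complete non-trivially valued field, such a cover is analytically trivial on a neighborhood of $\infty$. After rescaling the coordinate, it is therefore trivial outside a closed disc $D'$ which is contained in a given open disc $D$ and concentric with it. Its restriction to $D$ is connected. Indeed, a locally constant function on this restriction is constant on each sheet over the annulus $D\setminus D'$, and so extends to the whole cover.

Let $K'/K$ be a finite Galois extension which splits $\Gc$, and set $G=\Gc(K')$. Choose pairwise disjoint open subsets $D_g$, $g\in G$, of the analytic affine line over $K((t))$, each isomorphic to an open disc over $K'((t))$. Small discs around non-conjugate primitive elements of $K'((t))/K((t))$ will do. The group scheme $\Gc$ is constant on $D_g$.

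On $D_g$, take the $G$-cover induced from a $\langle g\rangle$-cover as above, which is trivial outside a closed disc $D_g'$. Glue these covers to the trivial $\Gc$-torsor on the complement $W$ of the $D'_g$ in the projective line. By GAGA (\cite[3.4]{Ber90}), we obtain a finite morphism $Y\to\mathbb P^1_{K((t))}$ from a normal curve. It is a $\Gc$-torsor over a Zariski neighborhood of $\infty$, and it has a rational point over $\infty$.

Over $K'((t))$, the space $W$ is the complement of finitely many disjoint closed discs, so it is connected. Above it, $Y$ consists of sheets indexed by $G$. One of the discs lying over $D_g$ joins the sheet $\gamma$ to the sheet $g\gamma$, for every $\gamma\in G$. Hence $Y$ is connected over $K'((t))$. Being normal and connected with a smooth rational point, $Y$ is geometrically integral.

The torsor over a neighborhood of $\infty$ and its rational point are defined over a finitely generated $K$-subalgebra $A$ of $K((t))$. After inverting an element of $A$, all its fibers over $\Spec A$ are geometrically integral. A large field $K$ is existentially closed in $K((t))$ (\cite[Proposition 1.1]{Pop96}), so there is a $K$-algebra morphism $A\to K$. The corresponding fiber is a geometrically integral $\Gc$-torsor over a neighborhood of $\infty$ in $\mathbb P^1_K$, with a rational point over $\infty$. By Hensel's lemma it is trivial over $K((w^{-1}))$, and its generic fiber is the required torsor. \qed

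\end{document}
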